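\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\Ker{\mathrm{Ker}\,}
\def\adj{\mathrm{adj}}
\def\Id{\mathrm{Id}}
\def\gl{\mathfrak{gl}}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fs{\mathfrak{s}}
\def\U{\mathsf{U}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\onto{\twoheadrightarrow}

\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[The Links-Gould algebra via the Burau representation]{The defining algebra of the Links-Gould polynomial, via the Burau representation}
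\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The Links-Gould polynomial \cite{LG} is the two-variable link invariant attached to the generic
4-dimensional module $V$ over $\U_q\mathfrak{sl}(2|1)$. The braiding of $V$ has three eigenvalues,
like the one behind the Kauffman polynomial, whose skein theory is governed by the
Birman-Wenzl-Murakami algebra. Marin and Wagner \cite{MW} proposed two algebras to play this part for
the Links-Gould polynomial. We give a short proof of their two main theorems, in which every
computation is done by hand. The same proof shows that the two algebras coincide.

The first algebra is the centralizer $LG_n$ of $\U_q\mathfrak{sl}(2|1)$ in $V^{\otimes n}$. Let $K$ be the ground
field, and $B_n$ the braid group, with Artin generators $s_1,\dots,s_{n-1}$. The following is theorem 1.1 of \cite{MW}
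(see corollary \ref{corsurj}).

\begin{theor} \label{theoA}
The braiding of $V$ defines a surjection $\rho_n : KB_n \onto LG_n$.
\end{theor}

The second algebra $A_n$ is the quotient of $KB_n$ by a cubic relation $r_1$, a relation $r_2$ on three strands
due to Ishii, and a relation $r_3$ on four strands, which is chosen so that $A_4 = LG_4$. In other words,
$$
A_n = KB_n/\Ker \rho_n \quad (n \leq 4), \qquad A_n = KB_n/(\Ker \rho_4) \quad (n \geq 4),
$$
and we take this as the definition. A \emph{Markov trace} is a family of traces $Tr_n : A_n \to K$ such that, for some $z \in K$
and all $\beta \in A_n$,
$$
Tr_1(1) = 1, \qquad Tr_{n+1}(\beta s_n^{\pm 1}) = Tr_n(\beta), \qquad Tr_{n+1}(\beta) = z\, Tr_n(\beta).
$$
We call it \emph{trivial} if each $Tr_n$ is a multiple of a 1-dimensional character. We prove the following
(see sections \ref{sectiso} and \ref{sectmarkov}).

\begin{theor} \label{theoB} \
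\begin{enumerate}
\item $A_n \simeq LG_n$ for all $n$, and in particular for $n = 5$.
\item Every $A_n$ is finite dimensional, and $\dim A_{n+1} = \dfrac{(2n)!\,(2n+1)!}{(n!\,(n+1)!)^2}$.
\item The tower $(A_n)_{n \geq 1}$ has exactly one non-trivial Markov trace. It has $z=0$, and it is given by the
Links-Gould polynomial.
\end{enumerate}
\end{theor}

This gives theorem 1.3 of \cite{MW}, together with their conjectures 1.4 and 1.5, of which we know no
earlier proof. The word `non-trivial' is absent from \cite{MW}, but it is needed. In the
normalization where the Links-Gould polynomial is a Markov trace, so is $(-1)^{c-1}$, where $c$ is the number of
components of the closed braid (see corollary \ref{cormarkov} and remark \ref{remscale}).

In \cite{MW}, theorem \ref{theoA} is obtained from an irreducibility argument for infinitesimal braids and
from Geer's Kohno-Drinfeld theorem. The finiteness of $A_n$ and the statement on traces rest on matrix models for
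the cubic Hecke algebra on 4 strands, and on computer calculations, notably with a basis of 175 braid words. The case $n=5$ of (1)
requires the structure theorem for the cubic Hecke algebra on 5 strands and the character table of the
corresponding finite group. Later, Garoufalidis, Harper, Kashaev, Kohli, Song and Tahar \cite{GHK} made
$r_3$ explicit, as a relation with 80 terms certified by computer, and derived finiteness from it by a rewriting algorithm.
The dimension of $LG_n$ was computed by Anghel \cite{An}. Garoufalidis and Yu \cite{GY} computed it again using webs, and
announced a web proof of theorem \ref{theoA}.

Our proof uses none of this. It starts from Kohli's observation \cite{Ko}, related to the work of Kauffman and Saleur \cite{KS},
that for special values of the parameters $V^{\otimes n}$ becomes the exterior algebra on two copies of the Burau representation.
At such a point the braids generate the image of $\U\gl_{n-1}$, so theorem \ref{theoA} follows from skew Howe duality
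and a comparison of dimensions (section \ref{sectsurj}). The computation with 175 words is replaced by the equation of one
hypersurface (section \ref{sectinduct}). Four strands suffice because $\gl_{n-1}$ has a presentation in which each relation other than a commutation
involves three consecutive generators (section \ref{sectiso}). Nakayama's lemma carries these facts back to generic parameters.
Two short inductions, in proposition \ref{propfinite} and theorem \ref{theomarkov} (1), are adapted from \cite{MW}.

We never need a formula for $r_3$. Accordingly, we do not repeat the computer verification of \cite{MW} that their particular
elements generate $\Ker\rho_4$, and we leave the following open.

\begin{question} Does $\Ker \rho_4$ have a set of generators short enough to be used by hand?
\end{question}

\section{Definitions and quoted properties}

\subsection{The R-matrix and the invariant} \label{sectR}

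Let $K$ be a field of characteristic $0$ with algebraically independent elements $t_0,t_1$, and with chosen square roots
$\sqrt{t_0}$, $\sqrt{t_1}$ and $Y = \sqrt{(t_0-1)(1-t_1)}$. Put $q = \sqrt{t_0}\sqrt{t_1}$. Let $e_1,\dots,e_4$ be the basis of $V = K^4$,
and $e_{ij} = e_i \otimes e_j$. The operator $R \in \End(V \otimes V)$ multiplies $e_{11},e_{22},e_{33},e_{44}$ by
$t_0,-1,-1,t_1$. On $(e_{1j},e_{j1})$ and $(e_{j4},e_{4j})$ for $j = 2,3$, and on $(e_{14},e_{23},e_{32},e_{41})$,
it acts respectively by
\begin{equation} \label{eqR}
\begin{pmatrix} 0 & \sqrt{t_0} \\ \sqrt{t_0} & t_0-1 \end{pmatrix}, \quad
\begin{pmatrix} 0 & \sqrt{t_1} \\ \sqrt{t_1} & t_1-1 \end{pmatrix}, \quad
\begin{pmatrix} 0&0&0&1 \\ 0&q^2-1&-q&-qY \\ 0&-q&0&Y \\ 1&-qY&Y&Y^2 \end{pmatrix}.
\end{equation}
We quote three standard facts, which are also the starting point of \cite{MW}. For (a) and (b) see \cite{LG,DKL,Is}, and for (c) see
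\cite[lemma 1.3]{GP}.
\begin{enumerate}
\item[(a)] Up to a scalar, $R$ is the braiding of the module $V = V(0,\alpha)$, with $\alpha$ generic. Letting $s_i$ act by $R$ on the
factors $i,i+1$ defines $\rho_n : KB_n \to LG_n$. Moreover $(R-t_0)(R+1)(R-t_1) = 0$.
\item[(b)] Let $\mu = \mathrm{diag}(t_0^{-1},-t_1,-t_0^{-1},t_1)$ and $\beta \in B_n$. The partial trace of
$(\Id \otimes \mu^{\otimes(n-1)})\rho_n(\beta)$ over the last $n-1$ factors is a scalar which depends only on the
closure $\widehat{\beta}$. It is the Links-Gould polynomial $\mathfrak{LG}(\widehat{\beta})$.
\item[(c)] The modules $[a,k]_n = V(a,n\alpha+k)$, for $a,k \geq 0$ and $n \geq 1$, are absolutely simple and pairwise non-isomorphic.
One has $V = [0,0]_1$ and
$$
[a,k]_n \otimes V \simeq [a,k]_{n+1} \oplus [a+1,k]_{n+1} \oplus [a-1,k+1]_{n+1} \oplus [a,k+1]_{n+1},
$$
where the third summand is omitted if $a=0$.
\end{enumerate}

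\subsection{The dimension of $LG_n$}

The rule (c) is also the rule for tensoring the $\GL_2(\C)$-module $\mathrm{Sym}^a\C^2 \otimes \det^k$ with
$\Lambda \C^2 = \C \oplus \C^2 \oplus \det$. The multiplicities in $V^{\otimes n}$ are therefore those in
$(\Lambda\C^2)^{\otimes(n-1)}$, and
\begin{equation} \label{eqdim}
d_n := \dim LG_n = \dim \End_{\GL_2}\big((\Lambda\C^2)^{\otimes (n-1)}\big).
\end{equation}
Since $(\Lambda \C^2)^* \simeq \Lambda\C^2 \otimes \det^{-1}$, the number $d_{n+1}$ is the multiplicity of $\det^n$ in
the character $(1+x)^{2n}(1+y)^{2n}$. This gives Anghel's formula
\begin{equation} \label{eqanghel}
d_{n+1} = \binom{2n}{n}^2 - \binom{2n}{n+1}\binom{2n}{n-1} = \frac{(2n)!\,(2n+1)!}{(n!\,(n+1)!)^2}.
\end{equation}

\subsection{Forms over $\C[[h]]$}

The algebras $\rho_n(KB_n)$ and $A_n$ are defined over the subfield $\Q(\sqrt{t_0},\sqrt{t_1},Y)$. As $1+h$ and $\exp h$ are algebraically
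independent, this field embeds in $\C((h))$ by
$$
\sqrt{t_0} = \tfrac12(1+h), \qquad \sqrt{t_1} = 2\exp h, \qquad Y = \tfrac32 + \cdots
$$
Extending scalars preserves dimensions and takes Markov traces to Markov traces. We may thus assume that $K$ contains $\C((h))$,
with these values of the parameters.

Let $\OO = \C[[h]]$. The eigenvalues $(\theta_0,\theta_1,\theta_2) = (t_0,-1,t_1)$ reduce modulo $h$ to $(\frac14,-1,4)$.
So the Lagrange polynomials $\pi_0,\pi_1,\pi_2$, of degree 2 with $\pi_k(\theta_l) = \delta_{kl}$, lie in $\OO[X]$. We write
$u_i = \OO + \OO s_i + \OO s_i^{-1}$. Under the cubic relation, $u_i = \OO[s_i]$.

Let $\LL_n = \rho_n(\OO B_n)$. It consists of matrices over $\OO$, so it is a free $\OO$-module of rank
$\dim \rho_n(KB_n)$. Let $\cA_n = \LL_n$ for $n \leq 4$. For $n > 4$, let $\cA_n$ be the quotient of $\OO B_n$ by the ideal generated by
the kernel of $\OO B_4 \to \LL_4$. Then $K \otimes_{\OO} \cA_n = A_n$. Any three consecutive generators of $B_n$ are simultaneously
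conjugate to $s_1,s_2,s_3$, so we have morphisms
\begin{equation} \label{eqlocal}
\LL_4 \to \cA_n, \qquad (s_1,s_2,s_3) \mapsto (s_i,s_{i+1},s_{i+2}) \qquad (1 \leq i \leq n-3).
\end{equation}

\section{Surjectivity of $KB_n \to LG_n$} \label{sectsurj}

\subsection{The Burau representation}

Let $\eps_1,\dots,\eps_n$ be the canonical basis of $\C^n$, and $\langle\ ,\ \rangle$ the standard bilinear form. Put
$v_i = (2\eps_i - \eps_{i+1})/\sqrt5$ and $\gamma_{ij} = \langle v_i,v_j\rangle$. Thus $\gamma_{ii} = 1$,
$\gamma_{i,i\pm1} = \gamma := -2/5$, and $\gamma_{ij} = 0$ otherwise.

For $m<n$ let $E_m$ be the span of $v_1,\dots,v_m$. These vectors are real, so $\C^n = E_m \oplus E_m^{\perp}$.
We let $\GL(E_m)$ and its Lie algebra $\gl(E_m)$ act trivially on $E_m^{\perp}$. The maps
$p_{ij} : x \mapsto \langle v_j,x\rangle v_i$, for $i,j \leq m$, form a basis of $\gl(E_m)$. The map $p_i = p_{ii}$ is the orthogonal projector
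onto $\C v_i$, and
\begin{equation} \label{eqbracket}
[p_k,p_{ij}] = \gamma_{ki}\,p_{kj} - \gamma_{jk}\,p_{ik}.
\end{equation}
The matrices $1-5p_i$ are Burau matrices. The next lemma is a form of the known fact that they generate a large
algebraic group (see \cite{Ma}).

\begin{lemma} \label{lemgen}
The element $p_{ij}$ lies in the Lie algebra generated by the $p_k$ with $\min(i,j) \leq k \leq \max(i,j)$.
\end{lemma}
\begin{proof}
For $j = i+1$ we have $[p_i,p_j] = \gamma(p_{ij}-p_{ji})$ and $[p_i,p_{ij}-p_{ji}] = p_{ij}+p_{ji}-2\gamma p_i$. For $j > i+1$ we have
$[p_i,p_{i+1,j}] = \gamma p_{ij}$ and $[p_i,p_{j,i+1}] = -\gamma p_{ji}$, and we use induction on $j-i$.
\end{proof}

\subsection{Reduction modulo $h$}

Let $\xi_i,\eta_i$ be the canonical basis of $\eps_i \otimes \C^2$. We identify $(\C^4)^{\otimes n}$ with
$\Lambda(\C^n \otimes \C^2)$ by sending $e_1,e_2,e_3,e_4$ in the $i$-th factor to $1,\xi_i,\eta_i,\xi_i\eta_i$, and multiplying the
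factors in order. For $g \in \End(\C^n)$, let $\Psi(g)$ be the endomorphism of this exterior algebra induced by $g \otimes 1$. It can also be seen as
$\Lambda g \otimes \Lambda g$ acting on $\Lambda \C^n \otimes \Lambda\C^n$. Let $\psi$ be the derived representation of $\U\gl_n$.

\begin{lemma}[Kohli \cite{Ko}] \label{lemkohli}
Modulo $h$, we have $\rho_n(s_i) = \frac14 \Psi(1-5p_i)$.
\end{lemma}
\begin{proof}
Since $1-5p_i$ fixes $\eps_j$ for $j \neq i,i+1$, we may assume $n=2$. Then $\Psi(1-5p_1)$ maps $\xi_1 \mapsto -3\xi_1+2\xi_2$,
$\xi_2 \mapsto 2\xi_1$ and $\xi_1\xi_2 \mapsto -4\xi_1\xi_2$, and likewise for $\eta$. So $\frac14\Psi(1-5p_1)$ multiplies
$e_{11},e_{22},e_{33},e_{44}$ by $\frac14,-1,-1,4$. The bases used in (\ref{eqR}) become
$$
(\xi_2,\xi_1),\ (\eta_2,\eta_1)\ ; \qquad \xi_1\xi_2(\eta_2,-\eta_1),\ \eta_1\eta_2(-\xi_2,\xi_1)\ ; \qquad
(\xi_2\eta_2,\ \xi_1\eta_2,\ -\xi_2\eta_1,\ \xi_1\eta_1),
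$$
and in these bases $\frac14\Psi(1-5p_1)$ has the matrices
$$
\begin{pmatrix} 0 & 1/2 \\ 1/2 & -3/4 \end{pmatrix}, \quad
\begin{pmatrix} 0 & 2 \\ 2 & 3 \end{pmatrix}, \quad
\begin{pmatrix} 0&0&0&1 \\ 0&0&-1&-3/2 \\ 0&-1&0&3/2 \\ 1&-3/2&3/2&9/4 \end{pmatrix}.
$$
This is (\ref{eqR}) at $h=0$.
\end{proof}

Let $S_n$ be the image of $\C B_n$ in this reduced representation. The operator $\psi(p_i)$ is diagonalizable with eigenvalues
$k = 0,1,2$. On its $k$-th eigenspace $\Psi(1+\la p_i)$ acts by $(1+\la)^k$, so $s_i$ acts by $\frac14(-4)^k$, which is $\theta_k$ modulo $h$.
Hence, in $S_n$, the elements $s_i$ and $\psi(p_i)$ are polynomials in each other, and
\begin{equation} \label{eqspectral}
\psi(p_i) = \pi_1(s_i) + 2\pi_2(s_i), \qquad \Psi(1+\la p_i) = \sum_{k=0}^2 (1+\la)^k \pi_k(s_i).
\end{equation}

\begin{prop} \label{propS}
The subalgebra of $S_n$ generated by $s_1,\dots,s_m$ is $\psi(\U\gl(E_m))$, which is also the span of $\Psi(\GL(E_m))$. Moreover
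$S_n \simeq \End_{\GL_2}\,\Lambda(E_{n-1}\otimes\C^2)$, and $\dim S_n = d_n$.
\end{prop}
\begin{proof}
The first assertion follows from lemma \ref{lemgen} and the connectedness of $\GL(E_m)$. Let $E = E_{n-1}$. As a $\gl(E)$-module,
$\Lambda(\C^n\otimes\C^2)$ is a sum of four copies of $\Lambda(E\otimes\C^2)$. Classical skew Howe duality \cite[\S 4.1]{Ho} states that the image of
$\U\gl(E)$ in $\End\,\Lambda(E\otimes\C^2)$ is the commutant of $\GL_2(\C)$. As
$\Lambda(E\otimes\C^2) \simeq (\Lambda\C^2)^{\otimes(n-1)}$, its dimension is given by (\ref{eqdim}).
\end{proof}

\begin{cor} \label{corsurj}
We have $\rho_n(KB_n) = LG_n$ and $\LL_n/h\LL_n = S_n$.
\end{cor}
\begin{proof}
The free module $\LL_n$ maps onto $S_n$, so
$$
d_n = \dim S_n \leq \dim \LL_n/h\LL_n = \dim \rho_n(KB_n) \leq \dim LG_n = d_n. \qedhere
$$
\end{proof}

This proves theorem \ref{theoA}. Since the $\theta_k^2$ are distinct, $R$ is a polynomial in $R^2$, so the pure braids already span $LG_n$.

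\section{Inductive description of $LG_n$ and $A_n$} \label{sectinduct}

For $n \geq 2$ we put $w_n = s_n^{-1}s_{n-1}s_n^{-1}$.

\subsection{$\LL_{n+1}$ as an $\LL_n$-bimodule}

\begin{prop} \label{propbimod}
For $n \geq 2$, we have $\LL_{n+1} = \LL_n u_n \LL_n + \OO w_n$.
\end{prop}
\begin{proof}
Let $\varphi$ be a linear form on $S_{n+1}$ which vanishes on the image of the right-hand side. By corollary \ref{corsurj}
and Nakayama's lemma, it suffices to show that $\varphi = 0$. By proposition \ref{propS}, this amounts to the vanishing of the polynomial
$f(g) = \varphi(\Psi(g))$, where $g \in \End(E_n)$ is extended by the identity on $E_n^{\perp}$. By the same proposition and (\ref{eqspectral}),
$f$ vanishes on the Burau matrix $w$ of $w_n$ and on the set
$$
\Sigma = \GL(E_{n-1})\,(1+\C p_n)\,\GL(E_{n-1}).
$$

\medskip
\noindent {\it An equation for $\Sigma$.}
Let $v \in E_n$ be a real unit vector orthogonal to $E_{n-1}$, and $\omega = \langle v,v_n\rangle^2$. The vector $v_n$ is neither in $E_{n-1}$ nor
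orthogonal to it, so $0<\omega<1$. Using $E_n = E_{n-1}\oplus\C v$, write
$$
g = \begin{pmatrix} M & b \\ c & 1+\delta \end{pmatrix}, \qquad \nu(g) = 1+\frac{\delta}{\omega}, \qquad \Delta = \omega + (1-\omega)\delta.
$$
We have $\det g = (1+\delta)\det M - c\,\adj(M)\,b$, and the lower right entry of $g^{-1}$ is $\det M/\det g$. Therefore
$$
F(g) := \omega^2 \det g\,\big(1-\nu(g)\nu(g^{-1})\big) = (1-\omega)\,\delta^2\det M - \Delta\; c\,\adj(M)\,b .
$$
As $\nu(1+\la p_n) = 1+\la$, the polynomial $F$ vanishes on the line $1+\C p_n$. Next, $p_{n-1}v = 0$ and $p_np_{n-1}p_n = \gamma^2p_n$ give
$$
\nu\big((1+\la p_n)(1+\kappa p_{n-1})(1+\la p_n)\big) = (1+\la)^2 + \gamma^2\kappa\la^2 .
$$
Taking $(\la,\kappa) = (-\frac54,-5)$ and $(-5,-\frac54)$, we get $\nu(w) = -\frac{19}{16}$ and $\nu(w^{-1}) = 11$. Hence $F(w) \neq 0$.

\medskip
\noindent {\it $F$ divides $f$.}
The polynomial $F$ has degree 1 in $b$. If it were reducible, it would have an irreducible factor free of $b$, dividing both
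$\delta^2\det M$ and the entries of $\Delta\,c\,\adj(M)$. Neither $\delta$ nor $\det M$ divides these entries, so $F$ is irreducible.

Suppose that $F(g) = 0$ and $\delta\Delta\det M \neq 0$. Then $cM^{-1}b = (1-\omega)\delta^2/\Delta \neq 0$.
Left multiplication by $\GL(E_{n-1})$ reduces $M$ to the identity, and conjugation by $\GL(E_{n-1})$ is transitive on the pairs $(b,c)$ with a
given non-zero value of $cb$. So the double coset of such a $g$ under $\GL(E_{n-1})$ is determined by $\delta$. The matrix $1+(\delta/\omega)p_n$
has the same $\delta$, and satisfies the same conditions, because its upper left block has determinant $\Delta/\omega$. Thus $g \in \Sigma$.

It follows that $f\delta\Delta\det M$ vanishes wherever $F$ does. Since $F$ is irreducible and involves $b$, it divides $f$.

\medskip
\noindent {\it The quotient $f/F$ is constant.}
Consider the lines $\la \mapsto g+\la Z$ with $Z$ of rank one. They form an irreducible family. Every minor has degree at most 1 along such a line.
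The entries of $\Psi(g) = \Lambda g\otimes\Lambda g$ are products of two minors, so $f$ has degree at most 2 along it. On the other hand $F$ has degree 2 in $\delta$,
hence degree at least 2 along a generic line of the family. So the polynomial $f/F$ is constant along a generic line of the family, hence along all of them.
These include the lines parallel to the coordinate axes, so $f/F$ is constant.

As $f(w) = 0$ and $F(w) \neq 0$, we conclude that $f=0$.
\end{proof}

\subsection{Finiteness of $\cA_n$}

Inside $\cA_{n+1}$, we still write $\cA_k$ for the image of $\cA_k$.

\begin{prop} \label{propfinite}
For $n \geq 2$, we have $\cA_{n+1} = \cA_n u_n\cA_n + w_n\cA_n$. In particular, every $\cA_n$ is a finitely generated $\OO$-module.
\end{prop}
\begin{proof}
For $n = 2,3$ this follows from proposition \ref{propbimod}. Let $n \geq 4$, and let $\cN$ be the right-hand side. It is a right $\cA_n$-module
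containing $1$, and we must show that $s_i\cN \subset \cN$ for all $i$.

Let $\mathcal{C}$ be the subalgebra generated by $s_{n-2},s_{n-1},s_n$. By (\ref{eqlocal}) and the case $n=3$, we have $\mathcal{C} \subset \cN$.
Hence $s_iw_n \in \cN$ for all $i$, since this element lies in $\mathcal{C}$ if $i \geq n-2$, and equals $w_ns_i$ otherwise. So $\cN$ is an $\cA_n$-bimodule,
and it only remains to check that $s_n\cA_nu_n \subset \cN$. By induction $\cA_n \subset \cA_{n-1}\mathcal{C}\cA_{n-1}$. As $s_n$ commutes
with $\cA_{n-1}$, we get $s_n\cA_nu_n \subset \cA_{n-1}\mathcal{C}\cA_{n-1} \subset \cN$.
\end{proof}

\section{The isomorphism $A_n \simeq LG_n$} \label{sectiso}

\subsection{A presentation of $\gl(E_m)$}

For $m \geq 3$, let $\g_m$ be the complex Lie algebra with generators $x_1,\dots,x_m$ and the following relations:
$[x_i,x_j] = 0$ for $|i-j| \geq 2$, and each triple $(x_i,x_{i+1},x_{i+2})$ satisfies all the Lie relations satisfied by $(p_1,p_2,p_3)$.

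\begin{lemma} \label{lemlie}
The assignment $x_i \mapsto p_i$ defines an isomorphism $\g_m \to \gl(E_m)$.
\end{lemma}
\begin{proof}
The morphism exists because $\gamma_{ij}$ depends only on $|i-j|$. It is onto by lemma \ref{lemgen}, and injective for $m=3$ by definition.
Let $m \geq 4$. We show that $\dim\g_m \leq m^2$.

By induction, the morphism is injective on the subalgebras $\fa = \langle x_1,\dots,x_{m-1}\rangle$ and $\fb = \langle x_2,\dots,x_m\rangle$.
For $\{i,j\} \neq \{1,m\}$, lemma \ref{lemgen} provides a preimage $x_{ij}$ of $p_{ij}$ in the subalgebra generated by the $x_k$ with $k$ between $i$ and $j$.
The $x_{ij}$ with $i,j<m$ form a basis of $\fa$, those with $i,j>1$ form a basis of $\fb$, and (\ref{eqbracket}) holds inside each of $\fa$ and $\fb$. Put
$$
P = [x_1,[x_m,x_{2,m-1}]], \qquad Q = [x_1,[x_m,x_{m-1,2}]], \qquad \fs = \fa+\fb+\C P+\C Q .
$$
Then $\dim\fs \leq m^2$ and $\fs$ contains the generators, so it suffices to prove that $[x_k,\fs] \subset \fs$ for all $k$.

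As $m \geq 4$, we have $[x_m,x_{2,m-1}] = -\gamma x_{2m}$ and $[x_m,x_{m-1,2}] = \gamma x_{m2}$. So $[x_1,x_{2m}]$ and $[x_1,x_{m2}]$ lie in $\fs$.
Every other basis element of $\fb$ lies in $\fa$ or commutes with $x_1$. Thus $[x_1,\fb] \subset \fs$. Since $x_1$ and $x_m$ commute, they can be exchanged in
the definition of $P$ and $Q$, and the symmetric argument gives $[x_m,\fa] \subset \fs$. Hence $[x_k,\fa+\fb] \subset \fs$ for all $k$.

Finally, $P$ and $Q$ lie in $[x_1,\fb]\cap[x_m,\fa]$. If $k \geq 3$, then $x_k$ commutes with $x_1$, so $[x_k,[x_1,\fb]] \subset [x_1,\fb] \subset \fs$.
If $k \leq 2$, then $x_k$ commutes with $x_m$, so $[x_k,[x_m,\fa]] \subset [x_m,\fa] \subset \fs$.
\end{proof}

\subsection{The dimension of $A_n$}

\begin{theor} \label{theoiso}
For all $n$, $\rho_n$ induces an isomorphism $A_n \to LG_n$.
\end{theor}
\begin{proof}
By corollary \ref{corsurj}, we may assume $n \geq 5$, and it suffices to show that $\dim A_n \leq d_n$. By proposition \ref{propfinite} and Nakayama's lemma,
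it is enough to prove this bound for the finite dimensional algebra $\bar{A} = \cA_n/h\cA_n$. Let $E = E_{n-1}$.

The elements $x_i = \pi_1(s_i)+2\pi_2(s_i)$ generate $\bar{A}$, and $x_i(x_i-1)(x_i-2) = 0$. Modulo $h$, the maps (\ref{eqlocal}) become
morphisms $S_4 \to \bar{A}$. By (\ref{eqspectral}), the $x_i$ therefore satisfy the relations of $\g_{n-1}$. Lemma \ref{lemlie} now gives
$\bar{A} = \U\gl(E)/I$, where $I$ is an ideal containing $p_1(p_1-1)(p_1-2)$.

A two-sided ideal is stable under the adjoint action of $\gl(E)$, hence under that of $\GL(E)$. So $I$ contains $p(p-1)(p-2)$ for every projector $p$ of rank one,
and in particular for the diagonal matrix units in any basis of $E$. Under left multiplication, $\bar{A}$ is thus a $\gl(E)$-module on which the diagonal matrices act
diagonalizably, with weights in $\{0,1,2\}^{n-1}$. Such a module is semisimple, and its highest weights have the form
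$(2,\dots,2,1,\dots,1,0,\dots,0)$. Each of these is the highest weight of some $\Lambda^iE\otimes\Lambda^jE$, so each simple summand of $\bar{A}$ occurs in $\psi$.
Hence $\Ker\psi$ annihilates $\bar{A}$, that is $\Ker\psi \subset I$. By proposition \ref{propS}, $\dim\bar{A} \leq \dim S_n = d_n$.
\end{proof}

Together with (\ref{eqanghel}), this proves parts (1) and (2) of theorem \ref{theoB}.

\section{Markov traces} \label{sectmarkov}

We treat all normalizations at once. Let $\tau$ be a linear form on $K[X]/\prod_k(X-\theta_k)$, and $z = \tau(1)$. A \emph{trace of type $\tau$}
is a family of traces $Tr_n : A_n \to K$ such that $Tr_1(1) = 1$ and
$$
Tr_{n+1}(\beta P(s_n)) = \tau(P)\,Tr_n(\beta) \qquad \mbox{for all } \beta \in A_n,\ P \in K[X].
$$
Markov traces correspond to $\tau(X) = \tau(X^{-1}) = 1$. For $k = 0,1,2$, let $\chi_k$ be the character $s_i \mapsto \theta_k$ of $A_n$. These three characters
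are afforded by the vectors $e_1^{\otimes n}$, $e_2^{\otimes n}$ and $e_4^{\otimes n}$.

\begin{lemma} \label{lemtrace}
Let $i \in \{0,2\}$. There is a $3\times3$ matrix $G = (G_{jk})_{0 \leq j,k \leq 2}$ over $\OO$ such that $G-1$ has rank at least $2$ and, for every trace $T$ on $A_4$,
$$
T\big(\pi_i(s_1)\pi_j(s_2)\big) = \sum_k G_{jk}\,T\big(\pi_i(s_1)\pi_k(s_3)\big).
$$
\end{lemma}
\begin{proof}
Let $(v_1,v)$ be an orthonormal basis of $E_2$, and $p'$ the orthogonal projector onto $\C v$. In
$S_3 = \End_{\GL_2}\,\Lambda(E_2\otimes\C^2)$, the image of the idempotent $\pi_i(s_1)$ is the sum of the spaces
$$
W_k = \Lambda^i(v_1\otimes\C^2)\otimes\Lambda^k(v\otimes\C^2), \qquad k = 0,1,2 .
$$
As $i \neq 1$, these $\GL_2$-modules are simple and pairwise non-isomorphic. So the projectors onto them form a basis of $\pi_i(s_1)S_3\pi_i(s_1)$. Since $\OO$ is complete, they
lift to idempotents $f_0,f_1,f_2$ forming a basis of $\pi_i(s_1)\LL_3\pi_i(s_1)$. Define $G$ by
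$$
\pi_i(s_1)\pi_j(s_2)\pi_i(s_1) = \sum_k G_{jk}f_k .
$$

The pairs $(p_1,p')$ and $(p_1,p_3)$ both consist of two mutually orthogonal projectors of rank one, so they are conjugate under $\GL(E_3)$. Hence the images of
$f_k$ and $\pi_i(s_1)\pi_k(s_3)$ in $S_4$ are conjugate. Units of $S_4$ lift to units of $\LL_4$, and two idempotents $f,f'$ which agree modulo $h$ are conjugate by
the unit $ff'+(1-f)(1-f')$. So $T(f_k) = T(\pi_i(s_1)\pi_k(s_3))$, and the formula follows.

It remains to compute $G$ modulo $h$. Let $g = 1+(y-1)p_2$. By (\ref{eqspectral}), $\sum_j G_{jk}y^j$ reduces to the scalar giving the diagonal block of $\Psi(g)$ on $W_k$.
This scalar is
$$
\begin{array}{rcll}
\langle v,gv\rangle^k &=& \big(\gamma^2+(1-\gamma^2)y\big)^k & \mbox{ if } i = 0, \\[2pt]
\langle v_1,gv_1\rangle^{2-k}(\det g)^k &=& \big(1-\gamma^2+\gamma^2y\big)^{2-k}y^k & \mbox{ if } i = 2 .
\end{array}
$$
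So $G$ is triangular modulo $h$, with diagonal entries $(1-\gamma^2)^{|k-i|}$. Only one of them equals $1$, and the rank assertion follows.
\end{proof}

\begin{theor} \label{theomarkov} \
\begin{enumerate}
\item For every $\tau$ there is at most one trace of type $\tau$.
\item If it exists and $z \neq 0$, then there is a $k$ such that $Tr_n = z^{n-1}\chi_k$ for all $n$.
\end{enumerate}
\end{theor}
\begin{proof}
(1) The trace $Tr_2$ is given by $\tau$. For $n \geq 2$, proposition \ref{propbimod} and theorem \ref{theoiso} show that $A_{n+1}$ is spanned by $w_n$ and by the
elements $\beta P(s_n)\beta'$ with $\beta,\beta' \in A_n$. On these, $Tr_{n+1}$ takes the values $\tau(X^{-2})Tr_n(s_{n-1})$ and $\tau(P)Tr_n(\beta'\beta)$.
So it is determined by $Tr_n$.

(2) Put $\tau_j = \tau(\pi_j)$, and let $i \in \{0,2\}$. By definition,
$$
Tr_4\big(\pi_i(s_1)\pi_j(s_2)\big) = z\tau_i\tau_j = Tr_4\big(\pi_i(s_1)\pi_j(s_3)\big).
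$$
So the matrix $G$ of lemma \ref{lemtrace} fixes the vector $(z\tau_i\tau_j)_j$. Taking $T = \chi_i$ shows that it also fixes $(\delta_{ij})_j$. Its fixed space
has dimension at most 1, so $z\tau_i\tau_j = 0$ for $j \neq i$. Every pair of distinct indices contains $0$ or $2$, so at most one $\tau_k$ is non-zero.
As $\tau_0+\tau_1+\tau_2 = z$, we get $\tau(P) = zP(\theta_k)$. The family $(z^{n-1}\chi_k)_n$ has this type, and we conclude by (1).
\end{proof}

Part (3) of theorem \ref{theoB} is contained in the next statement.

\begin{cor} \label{cormarkov}
The Markov traces on $(A_n) = (LG_n)$ are the non-trivial trace $\beta \mapsto \mathfrak{LG}(\widehat{\beta})$, with $z=0$, and the trivial trace $(-1)^{n-1}\chi_1$, with $z=-1$.
\end{cor}
\begin{proof}
By fact (b) of section \ref{sectR}, $\mathfrak{LG}(\widehat{\beta})$ is a linear function of $\rho_n(\beta)$, so it is defined on $A_n$. It equals $1$ for $n=1$, and it is unchanged by
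conjugation and stabilization because it is a link invariant. Adding a free strand multiplies it by $\mathrm{tr}\,\mu = 0$. It is therefore a Markov trace with $z=0$,
and it is the only one by theorem \ref{theomarkov} (1). It is non-trivial since $Tr_2(1) = 0$ and $Tr_2(s_1) = 1$.

If $z \neq 0$, the only candidates are the families $(z^{n-1}\chi_k)_n$. Such a family is a Markov trace exactly when $z\theta_k = z\theta_k^{-1} = 1$, that is when $\theta_k = z = -1$.
\end{proof}

\begin{remark} \label{remscale}
In \cite{MW} the generators are rescaled by a parameter $-a$, so that the Markov property reads $\tau(X^{\pm1}) = (-a)^{\mp1}$. By theorem \ref{theomarkov},
there is at most one Markov trace for each $z$, and $z \neq 0$ requires $a\theta_k = \pm1$ for some $k$. For generic $a$ this forces $z=0$, as found in
\cite[theorem 7.3]{MW}. The trace $\mathfrak{LG}(\widehat{\beta})$, which is used there for existence, corresponds to $a=-1$, and at that value the trivial trace appears as well.
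\end{remark}

\begin{thebibliography}{GHK}

\bibitem[An]{An} C. A.-M. Anghel, {\it A combinatorial description of the centralizer algebras connected to the Links-Gould invariant},
Algebr. Geom. Topol. {\bf 21} (2021), 1553--1593.

\bibitem[DKL]{DKL} D. De Wit, L. H. Kauffman, J. R. Links, {\it On the Links-Gould invariant of links},
J. Knot Theory Ramifications {\bf 8} (1999), 165--199.

\bibitem[GHK]{GHK} S. Garoufalidis, M. Harper, R. Kashaev, B.-M. Kohli, J. Song, G. Tahar, {\it Skein theory for the Links-Gould polynomial},
J. London Math. Soc. {\bf 113} (2026), e70522.

\bibitem[GY]{GY} S. Garoufalidis, T. Yu, {\it Skein theory for $\mathfrak{sl}_{2|1}$-webs}, arXiv:2611.38805.

\bibitem[GP]{GP} N. Geer, B. Patureau-Mirand, {\it Multivariable link invariants arising from $\mathfrak{sl}(2|1)$ and the Alexander polynomial},
J. Pure Appl. Algebra {\bf 210} (2007), 283--298.

\bibitem[Ho]{Ho} R. Howe, {\it Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond},
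in The Schur lectures (1992), Israel Math. Conf. Proc. {\bf 8} (1995), 1--182.

\bibitem[Is]{Is} A. Ishii, {\it The Links-Gould polynomial as a generalization of the Alexander-Conway polynomial},
Pacific J. Math. {\bf 225} (2006), 273--285.

\bibitem[KS]{KS} L. H. Kauffman, H. Saleur, {\it Free fermions and the Alexander-Conway polynomial},
Comm. Math. Phys. {\bf 141} (1991), 293--327.

\bibitem[Ko]{Ko} B.-M. Kohli, {\it On the Links-Gould invariant and the square of the Alexander polynomial},
J. Knot Theory Ramifications {\bf 25} (2016); arXiv:1506.05912.

\bibitem[LG]{LG} J. R. Links, M. D. Gould, {\it Two variable link polynomials from quantum supergroups},
Lett. Math. Phys. {\bf 26} (1992), 187--198.

\bibitem[Ma]{Ma} I. Marin, {\it L'alg\`ebre de Lie des transpositions}, J. Algebra {\bf 310} (2007), 742--774.

\bibitem[MW]{MW} I. Marin, E. Wagner, {\it A cubic defining algebra for the Links-Gould polynomial},
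Adv. Math. {\bf 248} (2013), 1332--1365. Statement numbers refer to arXiv:1203.5981.

\end{thebibliography}

\end{document}
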